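# Bogomolov's inequality for kernels of jets and the slope of higher dimensional fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a smooth complex projective $n$-fold whose canonical class $K$ is ample with large Seshadri constants. We show that $c_2(X)K^{n-2}\le(1+\epsilon)K^n$, unless $X$ has a self-correspondence of bounded degree with a divisor of fixed points. We prove the same inequality for fibrations over a curve, with the assumption on correspondences imposed on a single fiber. Under these hypotheses, threefolds satisfy $K^3\ge(24-\epsilon)\chi(\omega_X)$, and families of surfaces have slope at least $24-\epsilon$. The constants $1$ and $24$ are optimal. The proofs rest on a lower bound for the minimal slope of the kernel of a jet evaluation map.

## Introduction

All varieties in this paper are defined over $\mathbb C$.

Let $X$ be a smooth projective variety of dimension $n\ge 2$ with ample canonical class $K_X$. We attach two numbers to $X$. The first is the Seshadri constant
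$$\sigma(X)=\inf_{x\in C\subset X}\frac{K_X\cdot C}{\operatorname{mult}_xC},$$
where $C$ runs over irreducible curves.

For the second, a *self-correspondence* of $X$ is an irreducible $n$-dimensional subvariety $\Gamma\subset X\times X$, other than the diagonal $\Delta$, which dominates both factors. We call it *ramified* if $\Gamma\cap\Delta$ contains a divisor of $\Delta$. We set
$$\gamma(X)=\min\{\deg(p_1|_\Gamma)\deg(p_2|_\Gamma)\mid \Gamma\text{ is a ramified self-correspondence}\}.$$
This is at least the auto-correspondence degree of Lazarsfeld and Martin [LM], in which all self-correspondences are allowed. Branched coverings of small degree are the basic examples with small $\gamma$.

Our first result is a slope inequality in every dimension (cf. Theorem 5.1).

**Theorem A.** *For every $n\ge2$ and $\epsilon>0$ there is a number $\nu=\nu(n,\epsilon)$ with the following property. Let $f:X\to B$ be a surjective morphism from a smooth projective $(n+1)$-fold to a smooth projective curve, with connected reduced fibers. Suppose that $K_{X/B}$ is nef and $f$-ample, and that*

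1. *some smooth fiber $F$ has $\sigma(F)\ge\nu$ and $\gamma(F)\ge\nu$;*
2. *for all $x$ outside a closed subset of codimension at least two in $X$, every irreducible curve $C$ through $x$ in a fiber satisfies $K_{X/B}\cdot C\ge\nu\operatorname{mult}_xC$.*

*Then*
$$c_2(\Omega_{X/B})\,K_{X/B}^{\,n-1}\le(1+\epsilon)\,K_{X/B}^{\,n+1}.$$
*In particular, if $n=2$, then*
$$(1+\epsilon)K_{X/B}^3\ge 24\left(\deg f_*\omega_{X/B}-\deg R^1f_*\omega_{X/B}\right).$$

As in Moriwaki's relative Bogomolov inequality [Mo], the condition that replaces stability is tested on one fiber, and the conclusion is global.

The absolute version goes in the direction opposite to the Miyaoka–Yau inequality $c_2K^{n-2}\ge\frac{n}{2n+2}K^n$ (cf. Theorem 4.2).

**Theorem B.** *Let $X$ be a smooth projective $n$-fold with ample canonical class. If $\sigma(X)\ge\nu(n,\epsilon)$ and $\gamma(X)\ge\nu(n,\epsilon)$, then*
$$c_2(X)K_X^{n-2}\le(1+\epsilon)K_X^n.$$

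For threefolds this is a structure theorem in geography (cf. Corollary 4.3).

**Theorem C.** *For every $\epsilon>0$ there is a number $\nu$ such that every smooth canonically polarized threefold with $\sigma(X)\ge\nu$ and*
$$K_X^3<(24-\epsilon)\chi(\omega_X)$$
*has a ramified self-correspondence of degree less than $\nu$.*

For $\epsilon\le1$ one can take $\nu(n,\epsilon)=C(n)\epsilon^{-6n}$. Very general hypersurfaces of large degree, and pencils of them, show that the constants $1$ and $24$ cannot be improved. Cyclic coverings show that the hypothesis on $\gamma$ in Theorem B cannot be dropped (§6).

Let us compare this with earlier work.

- The inequality $c_2K^{n-2}\le K^n$ holds when the cotangent bundle is nef [DPS]. For all canonically polarized manifolds there are upper bounds with constants depending on $n$ [DS].
- The Noether inequality for threefolds has leading term $\frac43p_g$ [CCJ]. For threefolds of maximal Albanese dimension, $K^3\ge12\chi(\omega_X)$ by Barja and Zhang. This improves to $15\chi(\omega_X)$ if the Albanese map is birational onto its image; see [BPS] for both results.
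- For surfaces with birational Albanese map, Reid's conjecture $K^2\ge6\chi$, that is, $c_2\le c_1^2$, was recently proved in [Se].
- For families of surfaces of maximal Albanese dimension, the slope is at least $12$ [HZ]. Families of hypersurfaces were studied in [BS].

Theorems A–C use neither one-forms nor a projective embedding of small degree.

The method comes from [Mo]. There the slope inequality for curves follows by applying Bogomolov's inequality to the kernel of $H^0(\omega)\otimes\mathcal O\to\omega$, which is semistable by [PR]. We evaluate on jets of high order instead. The leading term of $\operatorname{ch}_2$ of a jet bundle is a positive multiple of $c_1^2-c_2$, so a semistable kernel would give Theorem B at once. The kernel can be very unstable, as it must be for cyclic coverings. The main point is that only ramified correspondences of bounded degree can cause this (cf. Theorem 3.1).

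**Theorem D.** *For every $n\ge2$ and $t\ge1$ there is a number $\nu$ with the following property. If $\sigma(X),\gamma(X)\ge\nu$ and $k\gg0$, then sections of $(4n+2)kK_X$ generate jets of order less than $kt$, and the kernel $M_k$ of the evaluation map satisfies*
$$\mu_{\min}(M_k)\ge-(2n+1)k\,K_X^n.$$

The bound does not depend on $t$. Its proof counts sections on $X\times X$ that vanish along the diagonal, a device familiar from Gaussian maps and from [EKL].

Three questions are left open. We do not know whether the hypotheses on Seshadri constants can be removed. We do not show that the correspondence in Theorem C comes from a covering. In dimension $n\ge4$ we bound $c_2K^{n-2}$ but not $\chi(\omega_X)$, for which hypersurfaces suggest the constant $(n+1)!$.

## 1. Elementary estimates for pluricanonical systems

We fix integers $n\ge2$ and $t\ge1$, and set
$$b=4n+2,\qquad r=\sum_{j=0}^{t-1}\binom{j+n-1}{n-1}\Big(\big((4n-3)j+b\big)^n+n\Big),\qquad \nu=r^3 .$$
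Note that $r\ge t$ and $r>2n$.

In §§1–4, $X$ is a smooth projective $n$-fold with $K=K_X$ ample, $\sigma(X)\ge\nu$ and $\gamma(X)\ge\nu$. We write
$$v=K^n,\qquad H=(2n+1)K,\qquad V=H^0(X,H).$$

The first lemma is the standard argument of Demailly [De].

**Lemma 1.1.** *Let $m\ge2$, let $x_1,\dots,x_l$ be distinct points, and let $e_i\ge1$ be integers with $n\sum e_i<(m-1)\nu$. Then*
$$H^0(X,mK)\to\bigoplus_i\mathcal O(mK)\otimes\mathcal O/\mathfrak m_{x_i}^{e_i}$$
*is surjective. In particular, $mK$ is very ample for $m\ge2$, and every finite subscheme of length at most $\nu$ imposes independent conditions on $V$.*

*Proof.* Blow up the points, with exceptional divisors $E_i$. Each $K-\nu E_i$ is nef, and $\sum(e_i+n-1)<(m-1)\nu$. Hence $(m-1)K-\sum(e_i+n-1)E_i$ is nef and big. The Kawamata–Viehweg theorem gives $H^1(mK-\sum e_iE_i)=0$. For the last assertions, a subscheme of length $e$ supported at $x$ is contained in the one defined by $\mathfrak m_x^e$. ∎

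**Lemma 1.2.** *We have $\dim V\ge v$. For every prime divisor $Y$, the image $V|_Y$ of $V$ in $H^0(Y,H)$ has dimension at least $\min\{Y\cdot K^{n-1},v\}$.*

*Proof.* Let $C$ be the intersection of $n-1$ general members of $|2K|$. By Kodaira vanishing on the intermediate intersections, $V$ surjects onto $H^0(C,H)$. We have $H|_C=K_C+2K|_C$ and $\deg 2K|_C=2^nv>v$. Thus any set of at most $v$ points of $C$ imposes independent conditions on $V$. Finally, $Y\cap C$ consists of $2^{n-1}Y\cdot K^{n-1}$ distinct points. ∎

**Lemma 1.3.** $\displaystyle\sum_{j<t}h^0\big(\operatorname{Sym}^j\Omega_X\otimes\mathcal O(2H)\big)\le rv.$

*Proof.* Since $2K$ is very ample, $\Omega_X(4K)$ is globally generated. Choose an injection $\mathcal O^{\oplus n}\to\Omega_X(4K)$. Its adjugate gives an injection
$$\Omega_X\to\mathcal O((4n-3)K)^{\oplus n}.$$
Hence the $j$-th sheaf embeds in a sum of $\binom{j+n-1}{n-1}$ copies of $\mathcal O(mK)$, where $m=(4n-3)j+b$. As $mK$ is very ample, $h^0(mK)\le m^nv+n\le(m^n+n)v$. ∎

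## 2. Sections vanishing along the diagonal

Let $I_\Delta$ be the ideal of the diagonal, and set
$$W=H^0\big(X\times X,\ I_\Delta^t\otimes\mathcal O(p_1^*H+p_2^*H)\big)\subset V\otimes V .$$
By Lemma 1.3,
$$\operatorname{codim}(W,V\otimes V)\le rv. \tag{2.1}$$
This is linear in $v$, whereas $\dim V\otimes V\ge v^2$. Let $Z\subset X\times X$ be the base scheme of $W$. It contains $\Delta$ and is invariant under the exchange of the factors.

**Proposition 2.1.**

1. *Over a dense open subset of $X$, the fibers of $p_1:Z\to X$ are finite of length at most $r$.*
2. *Let $\Gamma\ne\Delta$ be an irreducible component of $Z$ with $p_1(\Gamma)=X$. Then either $\Gamma\cap\Delta$ has codimension at least two in $\Delta$, or $Y=p_2(\Gamma)$ is a divisor with $Y\cdot K^{n-1}\le v/r^2$.*

*Proof.* (1) The fiber $Z_x$ is the base scheme of $W_x=\{s(x,\cdot)\mid s\in W\}\subset V$. Choose a subspace $V_0\subset V$ which is complementary to $W_x$ for general $x$. If $s\in W\cap(V\otimes V_0)$, then $s(x,\cdot)=0$ for general $x$, so $s=0$. By (2.1) and Lemma 1.2, we get $\dim V_0\le r$.

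Thus $W_x$ has codimension at most $r$. By Lemma 1.1, $Z_x$ contains no subscheme of length $r+1$.

(2) By (1), $\dim\Gamma=n$ and $\deg(p_1|_\Gamma)\le r$. If $Y=X$, then symmetry gives $\deg(p_2|_\Gamma)\le r$ as well. Since $r^2<\gamma(X)$, the correspondence $\Gamma$ is not ramified. If $\operatorname{codim}Y\ge2$, the first alternative holds again, because $\Gamma\cap\Delta$ is contained in the diagonal of $Y$.

Suppose that $Y$ is a divisor. The fiber $\Gamma^y\subset X$ over a general $y\in Y$ is a curve, so it imposes at least $\nu$ conditions on $V$. Hence a general subspace $V_1\subset V$ of dimension $\nu$ restricts injectively to $\Gamma^y$ for general $y$. Choose $V_2\subset V$ mapping isomorphically onto $V|_Y$.

Let $s\in W\cap(V_1\otimes V_2)$. Since $s$ vanishes on $\Gamma$, we have $s(\cdot,y)=0$ for general $y\in Y$, and so $s=0$. By (2.1),
$$\dim V|_Y\le rv/\nu=v/r^2<v.$$
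Now Lemma 1.2 gives the assertion. ∎

## 3. The minimal slope of the kernel of jets

For $k\ge1$, set $L=\mathcal O(bkK)=\mathcal O(2kH)$ and
$$P_k=p_{1*}\big(p_2^*L\otimes\mathcal O_{X\times X}/I_\Delta^{kt}\big).$$
This vector bundle has a filtration with quotients $\operatorname{Sym}^j\Omega_X\otimes L$ for $0\le j<kt$. By Lemma 1.1, there is an exact sequence of vector bundles
$$0\to M_k\to H^0(X,L)\otimes\mathcal O_X\to P_k\to0 .$$
The slope of a torsion free sheaf $G$ on $X$ is $\mu(G)=c_1(G)K^{n-1}/\operatorname{rk}G$.

**Theorem 3.1.** *For $k\gg0$, every non-zero torsion free quotient of $M_k$ has slope at least $-(2n+1)kv$.*

*Proof.* Let $C_0$ be a general complete intersection curve cut out by members of $|mK|$, with $m\gg0$. By Miyaoka's generic semipositivity theorem [Mi1], $\Omega_X|_{C_0}$ is nef. We may also assume the following.

- $C_0$ meets the open set of Proposition 2.1(1).
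- $C_0$ is not contained in $p_1(\Gamma)$ for any component $\Gamma$ of $Z$ with $p_1(\Gamma)\ne X$.
- For each $\Gamma$ in Proposition 2.1(2), $C_0$ misses $\Gamma\cap\Delta$ in the first alternative, and is not contained in $Y$ in the second.

It is enough to show that $M_k(kH)|_{C_0}$ is nef for $k\gg0$. Indeed, the same then holds on a very general complete intersection curve, along which a given torsion free quotient is locally free.

Take a finite covering $C\to C_0$ by a smooth curve such that all points of $Z$ over the generic point of $C_0$ become rational over $\mathbb C(C)$. These points are distinct morphisms
$$y_0,y_1,\dots,y_l:C\to X\qquad(l<r),$$
where $y_0$ is the map $C\to C_0\subset X$. Set $\delta=\deg y_0^*K$.

For $i\ge1$, let $R_i$ be the divisor on $C$ defined by $(y_0,y_i)^{-1}I_\Delta$. The morphism $(y_0,y_i)$ factors through a component $\Gamma$ as in Proposition 2.1(2). In the first alternative, $R_i=0$. In the second, $y_i$ factors through $Y$, so that $R_i\le y_0^*Y$ and $\deg R_i\le\delta/r^2$. Hence $R=\sum_{i\ge1}R_i$ satisfies
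$$\deg R\le\delta/r. \tag{3.1}$$

Let $p:C\times X\to C$ be the projection, and let $I_i$ be the ideal of the graph of $y_i$. We write $L$ also for its pull-back from the second factor. Set $J=\bigcap_{i\ge1}I_i^{kr}$, with $J=\mathcal O$ if $l=0$, and
$$N_0=p_*(I_0^{kt}L)\ \supset\ N_1=p_*(I_0^{kr}L)\ \supset\ N_2=p_*\big((I_0^{kr}\cap J)L\big).$$
Then $N_0=y_0^*M_k$.

The subscheme $T$ defined by $I_0^{kr}\cap J$ is finite over $C$. Its fiber over $c$ is contained in the subscheme defined by $\prod_{i=0}^l\mathfrak m_{y_i(c)}^{kr}$. Since $nkr^2<(bk-1)\nu$, Lemma 1.1 and Nakayama's lemma show that
$$H^0(X,L)\otimes\mathcal O_C\to p_*(L|_T)\quad\text{is surjective.} \tag{3.2}$$

**Claim 3.1.1.** *$N_0/N_1$ is nef.*

By (3.2), $N_0/N_1=p_*(L\otimes I_0^{kt}/I_0^{kr})$. This is an iterated extension of the nef bundles $y_0^*(\operatorname{Sym}^j\Omega_X\otimes L)$.

**Claim 3.1.2.** *Every quotient bundle of $N_1/N_2$ has slope at least $-2k\delta$.*

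By (3.2), $Q=p_*(L\otimes\mathcal O/J)$ is globally generated, and
$$N_1/N_2=p_*\big(L\otimes(I_0^{kr}+J)/J\big)\subset Q .$$
The definition of $R_i$ gives $p^*\mathcal O(-R_i)\subset I_0+I_i$. Therefore
$$p^*\mathcal O(-2krR)\subset\prod_{i\ge1}(I_0+I_i)^{2kr}\subset\prod_{i\ge1}(I_0^{kr}+I_i^{kr})\subset I_0^{kr}+J .$$
It follows that $N_1/N_2$ contains $Q(-2krR)$, which has the same rank. The claim now follows from (3.1).

**Claim 3.1.3.** *For $k\gg0$, there is a homomorphism $\bigoplus y_0^*\mathcal O(-kH)\to N_0$ whose image contains $N_2$ at the generic point of $C$.*

Take a product of $k$ elements of $W$ and $k$ elements of $V$, the latter in the second variable. It is a section of $I_\Delta^{kt}\otimes\mathcal O(kp_1^*H)\otimes p_2^*L$, so it defines a map $y_0^*\mathcal O(-kH)\to N_0$. We take the sum of these maps.

Let $\Bbbk=\mathbb C(C)$, and let $\mathfrak b\subset\mathcal O_{X_\Bbbk}$ be the ideal of the fiber of $Z$. The space $W$ generates $\mathfrak b\otimes\mathcal O(H)$, and $V$ is very ample. Hence the products $W\cdot V$ define a closed embedding of the blow-up of $X_\Bbbk$ along $\mathfrak b$. By Serre vanishing for the ideal of this embedding, their $k$-fold products span a space containing $H^0(X_\Bbbk,\mathfrak b^kL)$ when $k\gg0$.

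Since $\mathfrak b$ has colength at most $r$, it contains $\prod_{i=0}^l\mathfrak m_{y_i}^r$. Thus $H^0(X_\Bbbk,\mathfrak b^kL)$ contains the generic fiber of $N_2$. This proves the claim.

To finish the proof, suppose that $N_0\otimes y_0^*\mathcal O(kH)$ is not nef. Then $N_0$ has a non-zero semistable quotient bundle $G$ of slope less than $-(2n+1)k\delta$. There is no non-zero map $y_0^*\mathcal O(-kH)\to G$, so Claim 3.1.3 shows that $N_2$ maps to zero in $G$. Then $N_1$ maps to zero by Claim 3.1.2, and $N_0$ maps to zero by Claim 3.1.1. This is a contradiction. ∎

## 4. The reverse Miyaoka inequality

We use Bogomolov's inequality in the following form ([Mi2]; [La, Theorem 3.2]). Let $D$ and $A$ be nef divisors on a smooth projective variety of dimension $d\ge 2$, with $DA^{d-2}$ numerically non-trivial. If a torsion free sheaf $G$ is semistable with respect to the curve class $DA^{d-2}$, then
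$$2\operatorname{ch}_2(G)A^{d-2}\le\frac{c_1(G)^2A^{d-2}}{\operatorname{rk}G}. \tag{4.1}$$

**Lemma 4.1.** *Let $E$ be a virtual vector bundle of rank $n$, with Chern classes $c_1,c_2$. Set $\Pi_k=\sum_{j<kt}\operatorname{Sym}^jE\otimes(\det E)^{bk}$. Then*
$$c_1(\Pi_k)=k^{n+1}\Big(\frac{t^{n+1}}{(n+1)!}+\frac{bt^n}{n!}\Big)c_1+O(k^n),$$
$$\operatorname{ch}_2(\Pi_k)=k^{n+2}\Big(\frac{t^{n+2}}{(n+2)!}(c_1^2-c_2)+\Big(\frac{bt^{n+1}}{(n+1)!}+\frac{b^2t^n}{2\,n!}\Big)c_1^2\Big)+O(k^{n+1}).$$

*Proof.* The classes on the left are universal polynomials in $c_1$ and $c_2$. As $n\ge2$, we may assume that $E$ is a vector bundle, with Chern roots $x_1,\dots,x_n$. Then
$$\operatorname{ch}(\Pi_k)=\sum_{\alpha\in\mathbb N^n,\ |\alpha|<kt}\exp\Big(\sum\alpha_ix_i+bkc_1\Big).$$
The leading terms are Riemann sums over the simplex $\{a_i\ge0,\ \sum a_i\le t\}$. On this simplex, the integrals of $1$, $a_i$, $a_ia_j$ $(i\neq j)$ and $a_i^2$ are
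$$\frac{t^n}{n!},\qquad\frac{t^{n+1}}{(n+1)!},\qquad\frac{t^{n+2}}{(n+2)!},\qquad\frac{2t^{n+2}}{(n+2)!}.$$
Since $\sum_{i\le j}x_ix_j=c_1^2-c_2$, the formulae follow. ∎

Set
$$\epsilon(n,t)=\frac{3b(n+2)}{2t}+\frac{b^2(n+1)(n+2)}{t^2}.$$
Suppose that $E$ lives on a projective variety of dimension $d$, and that
$$\operatorname{ch}_2(\Pi_k)\,c_1^{d-2}\ge-\frac{bk}{2}\,c_1(\Pi_k)\,c_1^{d-1}\qquad(k\gg0). \tag{4.2}$$
Dividing by $k^{n+2}$ and letting $k\to\infty$, we obtain from Lemma 4.1
$$c_2\,c_1^{d-2}\le\big(1+\epsilon(n,t)\big)c_1^d. \tag{4.3}$$

**Theorem 4.2.** *If $\sigma(X),\gamma(X)\ge\nu$, then $c_2(X)K^{n-2}\le(1+\epsilon(n,t))K^n$.*

*Proof.* Let $G_i$ be the Harder–Narasimhan factors of $M_k$, with ranks $r_i$ and slopes $\mu_i$. Since $M_k$ is a subsheaf of a trivial bundle, $\mu_i\le0$. By Theorem 3.1, $\mu_i\ge-bkv/2$ for $k\gg0$. Moreover $\sum r_i\mu_i=-c_1(P_k)K^{n-1}$. By (4.1) and the Hodge index theorem,
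$$-2\operatorname{ch}_2(P_k)K^{n-2}=\sum_i2\operatorname{ch}_2(G_i)K^{n-2}\le\sum_i\frac{r_i\mu_i^2}{v}\le\frac{bk}{2}\,c_1(P_k)K^{n-1}.$$
The right side is non-negative, so (4.2) holds for $E=\Omega_X$. Hence (4.3) holds. ∎

For fixed $n$, we have $\epsilon(n,t)=O(1/t)$ and $\nu=r^3=O(t^{6n})$. This proves Theorem B, with the bound for $\nu(n,\epsilon)$ stated in the introduction.

**Corollary 4.3.** *If $n=3$ and $\sigma(X),\gamma(X)\ge\nu$, then $24\chi(\omega_X)\le(1+\epsilon(3,t))K^3$.*

*Proof.* By Riemann–Roch, $24\chi(\omega_X)=K\cdot c_2(X)$. ∎

Theorem C is the contrapositive of this statement for large $t$.

## 5. The slope inequality for fibrations

In this section $f:X\to B$ is as in Theorem A, with the number $\nu=r^3$ of §1. We write $K=K_{X/B}$. Let $F$ be the fiber given by hypothesis (1), and set $v=K^nF$.

We apply (4.1) with $D=F$ and $A=K$. In this case semistability means semistability on the generic fiber. Thus (4.1) is the relative Bogomolov inequality of [Mo, Theorem 6.1] over a curve, extended to torsion free sheaves.

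**Theorem 5.1.** $c_2(\Omega_{X/B})K^{n-1}\le(1+\epsilon(n,t))K^{n+1}$.

*Proof.* Let $k\gg0$ and $L=\mathcal O(bkK)$. The vector bundle $\mathcal V=f_*L$ commutes with base change, and it is nef by [Vi]. Let $I$ be the ideal of the diagonal of $X\times_BX$. Consider the evaluation map
$$f^*\mathcal V\longrightarrow P=p_{1*}\big(p_2^*L\otimes\mathcal O/I^{kt}\big),$$
and let $M$ be its kernel and $P'$ its image. Let $\Pi_k$ be the class of Lemma 4.1 for $E=\Omega_X-f^*\Omega_B$.

**Claim 5.1.1.** *We have $c_1(P')=c_1(\Pi_k)$ and $\operatorname{ch}_2(P')K^{n-1}\le\operatorname{ch}_2(\Pi_k)K^{n-1}$.*

The exact sequences
$$0\to f^*\Omega_B\otimes\operatorname{Sym}^{j-1}\Omega_X\to\operatorname{Sym}^j\Omega_X\to\operatorname{Sym}^j\Omega_{X/B}\to0$$
show that $\Pi_k$ is the sum of the classes of the sheaves $\operatorname{Sym}^j\Omega_{X/B}\otimes L$ for $j<kt$. These sheaves surject onto the graded pieces of $P$, isomorphically where $f$ is smooth. Since the fibers are reduced, $f$ is smooth outside codimension two.

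Next let $x$ be a point as in hypothesis (2), and let $E_x$ be the exceptional divisor of the blow-up of $X$ at $x$. The divisor $(bk-1)K-(kt+n)E_x$ is nef and big over $B$. Relative Kawamata–Viehweg vanishing gives $R^1f_*(\mathfrak m_x^{kt}L)=0$. Hence $P'=P$ at $x$.

Therefore $\Pi_k-[P']$ is a sum of classes of coherent sheaves supported in codimension at least two. Such a sheaf has $c_1=0$ and effective $\operatorname{ch}_2$. Since $K$ is nef, the claim follows.

Let $0=M^0\subset M^1\subset\dots\subset M^s=M$ be the Harder–Narasimhan filtration on the generic fiber, extended to $X$ by saturation. Set
$$G_i=M^i/M^{i-1},\qquad \mu_i=\frac{c_1(G_i)FK^{n-1}}{\operatorname{rk}G_i},\qquad h_i=c_1(G_i)K^n .$$

**Claim 5.1.2.**

- (a) $0\ge\mu_1>\dots>\mu_s\ge-bkv/2$.
- (b) $h_i+\dots+h_s\ge-c_1(P')K^n$ *for every $i$.*

(a) On a general fiber, $G_1$ is a subsheaf of a trivial bundle, so $\mu_1\le0$. By Lemma 1.1 the evaluation map is surjective along $F$. Hence $M|_F$ is the bundle $M_k$ of §3 for the variety $F$. The sheaf $G_s$ is torsion free, so its restriction to $F$ is a quotient of $M|_F$ of slope $\mu_s$. Removing torsion does not increase the slope. Thus Theorem 3.1 gives $\mu_s\ge-bkv/2$.

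(b) The sheaf $f^*\mathcal V/M^{i-1}$ is a quotient of a nef bundle, so its first Chern class is non-negative on $K^n$. It is an extension of $P'$ by $M/M^{i-1}$, which gives (b).

We now apply the Hodge index theorem to the form $(\xi,\xi')\mapsto\xi\xi'K^{n-1}$. The class $F$ is isotropic and does not lie in the kernel of this form. Hence the form is negative semidefinite on $F^\perp$. The class $c_1(G_i)/\operatorname{rk}G_i-(\mu_i/v)K$ lies in $F^\perp$, and $K^{n+1}\ge0$. Together with (4.1), this gives
$$2\operatorname{ch}_2(G_i)K^{n-1}\le\frac{c_1(G_i)^2K^{n-1}}{\operatorname{rk}G_i}\le\frac{2\mu_ih_i}{v}.$$

Set $\mu_0=0$. Note that $c_1(P')K^n\ge0$, because $P'$ is a quotient of $f^*\mathcal V$. Summation by parts and Claim 5.1.2 yield
$$\operatorname{ch}_2(M)K^{n-1}\le\frac1v\sum_{i=1}^s(\mu_i-\mu_{i-1})(h_i+\dots+h_s)\le\frac{bk}{2}\,c_1(P')K^n .$$

Since $B$ is a curve, $\operatorname{ch}_2(f^*\mathcal V)=0$, and so $\operatorname{ch}_2(M)=-\operatorname{ch}_2(P')$. By Claim 5.1.1 we obtain (4.2) with $d=n+1$. The theorem is then (4.3). ∎

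**Corollary 5.2.** *Let $n=2$, and set $\chi_f=\deg f_*\omega_{X/B}-\deg R^1f_*\omega_{X/B}$. Then $24\chi_f\le(1+\epsilon(2,t))K^3$.*

*Proof.* Let $g$ be the genus of $B$, and write $c_2=c_2(\Omega_{X/B})$. Since $R^2f_*\omega_{X/B}=\mathcal O_B$, Riemann–Roch on $B$ gives
$$\chi_f=\chi(\omega_X)-(g-1)\chi(\mathcal O_F).$$
We have $c_2(X)=c_2+K\cdot f^*K_B$. By Noether's formula on $F$,
$$24\chi(\omega_X)=K_Xc_2(X)=Kc_2+24(g-1)\chi(\mathcal O_F).$$
Thus $24\chi_f=Kc_2$, and Theorem 5.1 applies. ∎

This completes the proof of Theorem A.

## 6. Optimality of the constants

In this section $h$ denotes the hyperplane class.

**Example 6.1.** Let $X\subset\mathbb P^{n+1}$ be a very general hypersurface of large degree $d$. Then $\sigma(X)\ge d-n-2$. Its auto-correspondence degree is $(d-2)^2$ by [LM, Theorem B], so $\gamma(X)\ge(d-2)^2$. We have
$$K_X=(d-n-2)h,\qquad c_2(X)=\Big(d^2-(n+2)d+\tbinom{n+2}{2}\Big)h^2 .$$
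Hence $c_2K^{n-2}/K^n$ tends to $1$ from above as $d\to\infty$. The constants in Theorems B and C are therefore optimal, and $\epsilon$ cannot be taken to be zero.

**Example 6.2.** Let $X\subset\mathbb P^{n+1}\times\mathbb P^1$ be a very general pencil of hypersurfaces of degree $d$. For any given $\nu$, it satisfies the hypotheses of Theorem A once $d$ is large. Here $K_{X/B}=(d-n-2)h+F$, and the ratio $c_2(\Omega_{X/B})K_{X/B}^{n-1}/K_{X/B}^{n+1}$ tends to $1$. For $n=2$,
$$K_{X/B}^3=4(d-1)(d-4)^2,\qquad\chi_f=\binom{d-1}{3},\qquad\frac{K_{X/B}^3}{\chi_f}=\frac{24(d-4)^2}{(d-2)(d-3)} .$$
The slope tends to $24$ from below.

**Example 6.3.** Let $X\to\mathbb P^n$ be the cyclic covering of degree $e\ge 2$ branched along a smooth hypersurface of degree $ed$. Then $K_X=((e-1)d-n-1)h$, so $\sigma(X)\to\infty$ as $d\to\infty$. However,
$$\frac{c_2(X)K_X^{n-2}}{K_X^n}\longrightarrow\frac{e}{e-1}>1 .$$
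The graph of a non-trivial covering transformation is a ramified self-correspondence, so $\gamma(X)=1$. Thus Theorem B fails without the hypothesis on $\gamma$.
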